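\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\Re{\mathop{\mathrm{Re}}}
\def\e{\mathrm e}
\def\dd{\;\!\mathrm d}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\def\R{\mathbb R}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\wt{\widetilde}
\def\one{\mathbf 1}
\def\FOR{\quad\text{for }}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{remarks}{\medskip{\noindent\bf Remarks.}}{\smallskip}

\begin{document}
\title{A short convergence proof for a coarsening model\\
using a renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mean-field model of coarsening in which the shortest
interval of a partition of the line is repeatedly merged with randomly
chosen intervals. Gallay and Mielke proved that the rescaled length
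distribution converges to a self-similar profile in weighted $L^2$
norms, at a rate determined by the weight. We give a short,
self-contained proof of their theorem. A renewal equation shows that
the solution almost satisfies the stationary equation at large times,
and Hardy's inequality shows that two such approximate steady states
are close. The argument needs no prior information on the profile. It
also yields convergence in the norm of the initial data for all
admissible weights, and removes a logarithmic factor from the rate.
\end{abstract}

\section{Introduction}

In the late stages of phase separation on the line, the system consists
of long intervals occupied by pure phases, and the pattern coarsens
because the shortest intervals collapse. For the Allen-Cahn equation,
each collapse joins three consecutive intervals into one
\cite{NaK86,CaP92}. More generally, one may let the shortest interval
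merge with $j$ others with probability $p_j$, for $j=1,\dots,N$. We set
\[
  Q(z)=\sum_{j=1}^N p_jz^j,\qquad
  \bbQ[f]=\sum_{j=1}^N p_jf^{*j},\qquad q=Q'(1),
\]
where $f^{*j}$ is a convolution power. If correlations are neglected,
and if the minimal length $t\ge1$ serves as time, the probability
density $\rho_t$ of the lengths vanishes for $x<t$ and obeys
\begin{equation}\label{eq:rho}
  \partial_t\rho_t(x)=\rho_t(t)\,\bbQ[\rho_t](x-t)\FOR x\ge t.
\end{equation}
The large-time behavior is best seen in the variables $\tau=\log t$,
$y=x/t$. The density $\eta(\tau,y)=t\rho_t(ty)$ starts from
$\eta_0=\rho_1$ and solves
\begin{equation}\label{eq:eta}
  \partial_\tau\eta=\partial_y(y\eta)+\eta(\tau,1)\,\bbQ[\eta](y-1)
  \FOR y\ge1.
\end{equation}
The relevant steady state $\eta_1^*$ is the solution of the delay
equation
\begin{equation}\label{eq:stat}
  (y\eta)'(y)+\frac1q\,\bbQ[\eta](y-1)=0\FOR y\ge1,
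  \qquad \eta(1)=\frac1q,
\end{equation}
with $\eta=0$ for $y<1$. It is uniquely determined by integrating
successively over $[1,2]$, $[2,3]$, and so on.

Assume that $y^\gamma\eta_0\in L^2$ for some $\gamma>3/2$. The main
theorem of Gallay and Mielke \cite[Theorem~5.5]{GM03} states that
$\|y^\gamma\eta(\tau)\|_{L^2}$ stays bounded and that, for $\tau\ge0$,
\begin{equation}\label{eq:GM}
\begin{aligned}
  \|y^{\gamma-1}(\eta(\tau)-\eta_1^*)\|_{L^2}
    &\le C\e^{-(\gamma-3/2)\tau},\\
  \|y^{\gamma}(\eta(\tau)-\eta_1^*)\|_{L^2}
    &\le C(1+\tau)\,\e^{-(\gamma-3/2)\tau}\quad\text{if }\gamma\ge2.
\end{aligned}
\end{equation}
Our purpose is to give a simple proof of the single estimate
\[
  \|y^{\gamma}(\eta(\tau)-\eta_1^*)\|_{L^2}\le C\e^{-(\gamma-3/2)\tau}
  \quad\text{for every }\gamma>3/2,
\]
together with $y^\gamma\eta_1^*\in L^2$. This contains all three
assertions.

The proof is organized around the {\it defect} of a probability density
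$f$ on $[1,\infty)$,
\begin{equation}\label{eq:defect}
  \cD(f)(y)=yf(y)-\frac1q\int_{y-1}^\infty\bbQ[f](z)\dd z\FOR y\ge1.
\end{equation}
The equation $\cD(f)=0$ is the integrated form of \eqref{eq:stat}, so it
forces $f=\eta_1^*$. In Section~\ref{s:ren} we show that the boundary
value $\rho_t(t)$ is governed by a linear renewal equation. In
Section~\ref{s:def} we deduce that $\cD(\eta(\tau))$ decays at the
required rate, relative to the norm of $\eta(\tau)$. In
Section~\ref{s:conv} we bound $f-g$ in terms of $\cD(f)-\cD(g)$. This is
possible because the constant $1/(\gamma-1/2)$ in Hardy's inequality is
less than one precisely when $\gamma>3/2$. It follows that $\eta(\tau)$
satisfies the Cauchy criterion as $\tau\to\infty$, and that its limit has
no defect. The initial value problem is solved in Appendix~\ref{app:A}.
Apart from standard real analysis, the only result quoted without proof
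is Wiener's lemma for $L^1(\R_+)$.

We end this introduction with a comparison to earlier work. Carr and Pego
\cite{CaP92} constructed global solutions for $Q(z)=z^2$ and proved that
the profile is positive. Gallay and Mielke \cite{GM03} discovered that
\eqref{eq:rho} is linearized by a nonlinear change of its Fourier
transform. Their formula, rederived in \eqref{eq:lin} below, is also our
starting point, and Proposition~\ref{p:trace} is the counterpart of their
Proposition~5.1. Much of their effort goes into inverting the
transformation. This involves the absolute monotonicity of an inverse
function, bounds on the exponential integral in a complex half-plane, and
power series in a Sobolev algebra; two Gronwall arguments then recover a
lost power of the weight. We differentiate the formula instead of
inverting it, and these steps are replaced by
Proposition~\ref{p:stab}. Menon, Niethammer and Pego \cite{MNP10}
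simplified the construction of the profiles and characterized their
domains of attraction by Tauberian methods. Their theorem gives weak
convergence, without a rate. Both papers also treat profiles with
infinite mean, which are not considered here.

The tools we use are classical. For the Wiener-algebra approach to
renewal equations, see \cite{Ka55,Sg02}. Lemma~\ref{l:wiener} is a
standard spectral radius argument in the spirit of \cite{Br75}.
Estimating the primitive of a perturbation is a familiar device for
coagulation equations, see \cite{CMM10}. Hardy's inequality also occurs in
\cite{GM03}, at a different step where its constant plays no role.

\section{The coarsening equation in renewal form}\label{s:ren}

All functions are defined on $\R_+=[0,\infty)$ or on a subinterval, and
are extended by zero. We write $\delta$ for the Dirac mass at the origin,
$H=\one_{[0,\infty)}$, and $T_sf=f(\cdot-s)$. The Laplace transform and the
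tail of $f$ are
\[
  \wt f(p)=\int_0^\infty\e^{-py}f(y)\dd y,\qquad
  \bar f(y)=\int_y^\infty f(z)\dd z\quad(y\ge0),
\]
so that $\bar f=(\int f)H-H*f$. With $\langle y\rangle=\max\{1,y\}$, let
$\|f\|_{k,\nu}=\|\langle y\rangle^\nu f\|_{L^k}$ and
$\|f\|_k=\|f\|_{k,0}$, and let $L^2_\nu$ be the space with norm
$\|\cdot\|_{2,\nu}$. We denote by $\bbP$ the set of probability densities
on $[1,\infty)$, with the $L^1$ topology. Throughout the paper,
\[
  \gamma>3/2,\qquad \sigma=\gamma-1>1/2,\qquad
  P_\gamma=\bbP\cap L^2_\gamma.
\]
Constants $C$ depend on $Q$ and $\gamma$ and, in statements about a
solution, on its initial data.

Three elementary inequalities will be needed. First, by Cauchy-Schwarz,
\begin{equation}\label{eq:CS}
  \int_y^\infty|f(z)|\dd z\le
  C\langle y\rangle^{-(\sigma-1/2)}\|f\|_{2,\sigma}\FOR y\ge0.
\end{equation}
In particular $L^2_\sigma\hookrightarrow L^1$, and $P_\gamma$ is closed in
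$L^2_\gamma$. Second, for $\nu\ge0$, Young's inequality and the bound
$\langle y_1+\dots+y_n\rangle^\nu\le n^\nu\sum_i\langle y_i\rangle^\nu$
give
\begin{equation}\label{eq:young}
  \|f_1*\dots*f_n\|_{2,\nu}\le
  n^\nu\sum_{i=1}^n\|f_i\|_{2,\nu}\prod_{j\ne i}\|f_j\|_1.
\end{equation}
Hence convolution is continuous on $L^2_\sigma\times L^2_\sigma$. Third,
applying Minkowski's inequality to
$y^\sigma\bar f(y)=\int_1^\infty y^\gamma f(sy)\dd s$, we obtain Hardy's
inequality
\begin{equation}\label{eq:hardy}
  \|y^\sigma\bar f\|_2\le\|y^\gamma f\|_2\int_1^\infty s^{-\gamma-1/2}\dd s
  =\frac{\|y^\gamma f\|_2}{\gamma-1/2}.
\end{equation}
These three estimates show that
\begin{equation}\label{eq:F}
  \|F\|_{2,\gamma}+\|\bar F\|_{2,\sigma}\le C\|f\|_{2,\gamma}
  \quad\text{if } f\in P_\gamma\text{ and }F=\bbQ[f].
\end{equation}

By a {\it solution} of \eqref{eq:rho} we mean a map
$\rho\in C^0([1,\infty),\bbP)$ with $\rho_t=0$ on $[0,t)$, together with a
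nonnegative {\it trace} $\alpha\in L^1_\loc([1,\infty))$, such that
\begin{equation}\label{eq:mild}
  \rho_t+\one_{[1,t)}\alpha=\rho_1+\int_1^t\alpha(s)\,T_s\bbQ[\rho_s]\dd s
  \FOR t\ge1.
\end{equation}
On $\{x\ge t\}$, this is \eqref{eq:rho} integrated in time, with
$\alpha(t)$ in place of $\rho_t(t)$. Since $T_s\bbQ[\rho_s]$ vanishes on
$[0,2s)$, the equations on $\{x<t\}$ then amount to saying that
$\alpha=\rho_t$ almost everywhere on $[t,2t]$, for each $t$. Up to
rescaling, this is the notion of solution used in \cite[Section~3]{GM03}.
Every $\rho_1\in\bbP$ generates a unique solution, and
$\eta\in C^0([0,\infty),P_\gamma)$ if $\rho_1\in P_\gamma$; see
Appendix~\ref{app:A}.

\begin{lemma}\label{l:ren}
Given a solution, let $a(x)=x\alpha(x)$ and $a_t=\one_{[t,\infty)}a$. Then
$\wt a(p)<\infty$ for $p>0$, and
\begin{equation}\label{eq:ren}
  x\rho_t=a_t-a_t*\bbQ[\rho_t]\FOR t\ge1.
\end{equation}
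\end{lemma}

\begin{proof}
Fix $p>0$. By \eqref{eq:mild}, the function
$z(t)=\wt\rho_t(p)\in(0,\e^{-pt}]$ is locally absolutely continuous, with
$z'=-\alpha(t)\e^{-pt}(1-Q(z))$. We separate variables and integrate from
$t$ to $\infty$ to get
\begin{equation}\label{eq:lin}
  \int_0^{\wt\rho_t(p)}\frac{\dd z}{1-Q(z)}
  =\int_t^\infty\alpha(x)\e^{-px}\dd x.
\end{equation}
Both sides are finite for all $p>0$, so we may differentiate in $p$. This
gives $\wt{x\rho_t}=\wt a_t\,(1-Q(\wt\rho_t))$, which is the Laplace
transform of \eqref{eq:ren}.
\end{proof}

\section{Decay of the defect}\label{s:def}

For $t=1$, \eqref{eq:ren} is a renewal equation for $a$ whose coefficients
are given by the initial data. To solve it we use Wiener's lemma on the
half-line, due to Paley and Wiener \cite{PW34} (see also
\cite[Chapter~2, Theorem~4.1]{GLS90}): {\it if $h\in L^1(\R_+)$ and
$1+\wt h(p)\ne0$ whenever $\Re p\ge0$, there exists $k\in L^1(\R_+)$ such
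that $(\delta+k)*(\delta+h)=\delta$.}

\begin{lemma}\label{l:wiener}
Let $g,h\in L^2_\sigma$, and assume that $1+\wt h(p)\ne0$ whenever
$\Re p\ge0$. Then the equation $u+h*u=g$ has a solution $u\in L^2_\sigma$.
\end{lemma}

\begin{proof}
With $k$ as above, $u=g+k*g$ is a solution in $L^1$. For
$k_0\in L^2_\sigma$, the function
\[
  \ell=(k-k_0)*(\delta+h)=-k_0-h-k_0*h
\]
lies in $L^2_\sigma$, and $u-\ell*u=g+k_0*g$. Choose $k_0$ so close to $k$
in $L^1$ that $\|\ell\|_1<1$. Then $u=\sum_{n\ge0}\ell^{*n}*(g+k_0*g)$. The
series converges in $L^2_\sigma$, because
$\|\ell^{*n}\|_{2,\sigma}\le n^{\sigma+1}\|\ell\|_1^{n-1}\|\ell\|_{2,\sigma}$
for $n\ge1$ by \eqref{eq:young}.
\end{proof}

\begin{proposition}\label{p:trace}
If $\rho_1\in P_\gamma$, there exists $u\in L^2_\sigma$ such that
\begin{equation}\label{eq:trace}
  a=\frac1q+u-\bar u\quad\text{a.e.\ on }\R_+.
\end{equation}
\end{proposition}

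\begin{proof}
Let $\mu$ be the mean of $\rho_1$ and $F=\bbQ[\rho_1]$. Then
$\int\bar F=\int xF=q\mu$. By \eqref{eq:F}, the functions
\[
  g=x\rho_1-\frac1q\bar F,\qquad h=\bar F-F
\]
belong to $L^2_\sigma$. They satisfy $\wt g(0)=0$ and $1+\wt h(0)=q\mu>0$.
For $\Re p\ge0$ and $p\ne0$, the transform of $\bar F$ is
$(1-\wt F(p))/p$, and $|\wt F(p)|<1$ because $F$ is a probability density.
Therefore
\[
  1+\wt h(p)=\Bigl(1+\frac1p\Bigr)\bigl(1-\wt F(p)\bigr)\ne0.
\]
Let $u$ be given by Lemma~\ref{l:wiener}. Then $\wt u(0)=0$, so the
transform of $\bar u$ is $-\wt u/p$. For $p>0$, the transform of
$u-\bar u$ is thus
\[
  \Bigl(1+\frac1p\Bigr)\wt u=\frac{\wt g}{1-\wt F}
  =\frac{\wt{x\rho_1}}{1-\wt F}-\frac1{qp}=\wt a-\frac1{qp},
\]
where the last equality is \eqref{eq:ren} with $t=1$.
\end{proof}

We now insert this information into \eqref{eq:ren} at later times. The
rate of convergence will be given by the function
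\begin{equation}\label{eq:eps}
  \eps(\tau)=\e^{-(\gamma-3/2)\tau}\,
  \|\one_{[\e^\tau,\infty)}u\|_{2,\sigma}.
\end{equation}

\begin{proposition}\label{p:defect}
If $\eta_0\in P_\gamma$, then for all $\tau\ge0$
\[
  \|\cD(\eta(\tau))\|_{2,\sigma}\le C\eps(\tau)\|\eta(\tau)\|_{2,\gamma}
  \quad\text{and}\quad \|\eta(\tau)\|_{1,1}\le C.
\]
\end{proposition}

\begin{proof}
Let $t=\e^\tau$, $F=\bbQ[\eta(\tau)]$ and $b(y)=a_t(ty)$. In the rescaled
variables, \eqref{eq:ren} reads $y\eta(\tau)=b*(\delta-F)$. Since
$\bar F=H*(\delta-F)$, we find
\[
  \cD(\eta(\tau))=y\eta(\tau)-\frac1qT_1\bar F
  =\Bigl(b-\frac1qT_1H\Bigr)*(\delta-F).
\]
Set $v(y)=tu(ty)\one_{[1,\infty)}(y)$ and $c=\int v$. For $y\ge1$ we have
$\bar u(ty)=c-(H*v)(y)$, so \eqref{eq:trace} gives
$b-\frac1qT_1H=t^{-1}v+H*v-cT_1H$. Consequently
\begin{equation}\label{eq:Dformula}
  \cD(\eta(\tau))=t^{-1}(v-v*F)+v*\bar F-c\,T_1\bar F.
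\end{equation}
A change of variables shows that $\|v\|_{2,\sigma}=\eps(\tau)$, and
$|c|\le C\eps(\tau)$ by \eqref{eq:CS}. The first estimate now follows from
\eqref{eq:young} and \eqref{eq:F}, together with
$1=\|\eta(\tau)\|_1\le C\|\eta(\tau)\|_{2,\gamma}$.

Next, let $\mu(t)$ be the mean of $\rho_t$. The mean of $T_s\bbQ[\rho_s]$
is $s+q\mu(s)$, so the first moment of \eqref{eq:mild} reads
$\mu(t)=\mu(1)+q\int_1^t\alpha(s)\mu(s)\dd s$. Solving this equation and
using \eqref{eq:trace}, we obtain
\[
  \|\eta(\tau)\|_{1,1}=\frac{\mu(t)}t
  =\mu(1)\exp\Bigl(q\int_1^t\frac{u(x)-\bar u(x)}x\dd x\Bigr).
\]
This is bounded, since $u\in L^1$ and $\bar u(x)=\cO(x^{-(\sigma-1/2)})$ by
\eqref{eq:CS}.
\end{proof}

\section{Stability and global convergence}\label{s:conv}

The next proposition, in which time does not appear, shows that a
probability density is controlled by its defect.

\begin{proposition}\label{p:stab}
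Let $f,g\in\bbP$, $r=f-g$ and $E=\cD(f)-\cD(g)$. Then
\begin{equation}\label{eq:local}
  \int_1^y|r(z)|\dd z\le y\int_1^y|E(z)|\dd z\FOR y\ge1.
\end{equation}
If moreover $f,g\in P_\gamma$ and $\|f\|_{1,\sigma}+\|g\|_{1,\sigma}\le M$,
then
\begin{align}
  \|r\|_{2,\gamma}&\le C\bigl(\|E\|_{2,\sigma}+M\|\bar r\|_2\bigr),
    \label{eq:stab1}\\
  \|r\|_{2,\gamma}&\le C_M\|E\|_{2,\sigma},\label{eq:stab2}
\end{align}
where $C$ depends only on $Q,\gamma$, and $C_M$ only on $Q,\gamma,M$.
\end{proposition}

\begin{proof}
We have $T_1(\bbQ[f]-\bbQ[g])=qK*r$, where
\[
  K=\frac1q\sum_{j=1}^Np_j\sum_{i=0}^{j-1}
  (T_1\delta)*f^{*i}*g^{*(j-1-i)}
\]
is a probability measure on $[1,\infty)$, because $\sum_jjp_j=q$. As
$\int r=0$, the tail $\bar r=-H*r$ vanishes on $[0,1]$. Writing
$\cD(f)=yf-\frac1qT_1H*(\delta-\bbQ[f])$, and likewise for $g$, we arrive
at the identity
\begin{equation}\label{eq:key}
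  yr=K*\bar r+E.
\end{equation}

Let $m(y)=\int_1^y|r|$. Then $|\bar r|\le m$ and $m$ is nondecreasing, so
\eqref{eq:key} implies $ym'\le m+|E|$. Hence $(m/y)'\le|E|$ for $y\ge1$,
which proves \eqref{eq:local}.

Now let $f,g\in P_\gamma$. Each convolution product in $K$ has at most $N$
factors, whose moments of order $\sigma$ are at most $M$. Thus
$\int z^\sigma K(\mathrm dz)\le N^{\sigma+1}M$. Since $\gamma>3/2$, we can
fix $\lambda$ with $1<\lambda<\gamma-1/2$, and then
$(x+z)^\sigma\le\lambda x^\sigma+Cz^\sigma$ for all $x,z\ge0$. By Young's
inequality and \eqref{eq:hardy},
\[
  \|K*\bar r\|_{2,\sigma}\le\lambda\|y^\sigma\bar r\|_2+CM\|\bar r\|_2
  \le\frac\lambda{\gamma-1/2}\|r\|_{2,\gamma}+CM\|\bar r\|_2.
\]
Take the $L^2_\sigma$ norm in \eqref{eq:key}. The left-hand side is
$\|r\|_{2,\gamma}<\infty$, and it absorbs the first term above. This proves
\eqref{eq:stab1}.

Finally, for any $R\ge1$, we use \eqref{eq:local} on $[1,R]$ and
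\eqref{eq:hardy} on $[R,\infty)$ to get
\[
  \|\bar r\|_2\le R^{3/2}\|E\|_1+R^{-\sigma}\|r\|_{2,\gamma}.
\]
We substitute this into \eqref{eq:stab1} and choose $R$ so that
$CMR^{-\sigma}\le1/2$. Since $\|E\|_1\le C\|E\|_{2,\sigma}$, we obtain
\eqref{eq:stab2}.
\end{proof}

Combining the last two propositions gives the convergence theorem.

\begin{theorem}\label{t:main}
Let $\gamma>3/2$ and $\eta_0\in P_\gamma$, and let $\eta$ be the
corresponding solution of \eqref{eq:eta}. Then $\eta$ is bounded in
$L^2_\gamma$, the profile $\eta_1^*$ belongs to $P_\gamma$, and there
exists $C>0$ such that
\begin{equation}\label{eq:main}
  \|\eta(\tau)-\eta_1^*\|_{2,\gamma}\le C\e^{-(\gamma-3/2)\tau}
  \FOR\tau\ge0.
\end{equation}
In particular, both estimates \eqref{eq:GM} hold. Moreover, the left-hand
side of \eqref{eq:main} is $o(\e^{-(\gamma-3/2)\tau})$ as $\tau\to\infty$.
\end{theorem}

\begin{proof}
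We begin by bounding $X(\tau)=\|\eta(\tau)\|_{2,\gamma}$. Apply
\eqref{eq:stab1} with $f=\eta(\tau)$ and $g=\eta_0$. Since $|\bar r|\le1$,
Proposition~\ref{p:defect} gives
\[
  \|\bar r\|_2^2\le\|\bar r\|_1\le\|f\|_{1,1}+\|g\|_{1,1}\le C,
  \qquad \|E\|_{2,\sigma}\le C\bigl(1+\eps(\tau)X(\tau)\bigr).
\]
By Cauchy-Schwarz on $[R,\infty)$, we also have
$\|f\|_{1,\sigma}\le R^\sigma+R^{-1/2}X(\tau)$ for all $R\ge1$. Hence
\[
  X(\tau)\le CR^\sigma+C\bigl(\eps(\tau)+R^{-1/2}\bigr)X(\tau),
\]
with $C$ independent of $R$ and $\tau$. Fix $R$ with $CR^{-1/2}\le1/4$.
Since $\eps(\tau)\to0$, we get $X(\tau)\le2CR^\sigma$ for all large $\tau$.
Being continuous, $X$ is bounded on $[0,\infty)$.

It follows that $\|\eta(\tau)\|_{1,\sigma}$ is bounded too. Thus
\eqref{eq:stab2} and Proposition~\ref{p:defect} yield
\begin{equation}\label{eq:cauchy}
  \|\eta(\tau)-\eta(\tau')\|_{2,\gamma}\le
  C\bigl(\eps(\tau)+\eps(\tau')\bigr)\FOR\tau,\tau'\ge0.
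\end{equation}
Therefore $\eta(\tau)$ converges in $L^2_\gamma$ to some
$\eta_\infty\in P_\gamma$. By \eqref{eq:key} and the bound
$|K*\bar r|\le\|r\|_1$, the map $\cD$ is continuous from $\bbP$ to
$L^1_\loc$. Hence $\cD(\eta_\infty)=0$, that is, $\eta_\infty=\eta_1^*$.
Letting $\tau'\to\infty$ in \eqref{eq:cauchy}, we conclude that
$\|\eta(\tau)-\eta_1^*\|_{2,\gamma}\le C\eps(\tau)$. In view of
\eqref{eq:eps}, this proves the theorem.
\end{proof}

\begin{remarks}\\
{\bf 1.} The only property of $\eta_1^*$ used above is that it is the
unique solution of \eqref{eq:stat}. The theorem, applied to
$\eta_0=\one_{[1,2]}$, shows that this solution is a probability density
with finite moments of all orders.\\[1mm]
{\bf 2.} If $\eta_0\in\bbP$ merely has a finite mean, we still obtain
$\eta(\tau)\to\eta_1^*$ in $L^1$. Indeed, the functions $g,h$ in the proof
of Proposition~\ref{p:trace} are then integrable, so Wiener's lemma gives
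\eqref{eq:trace} with $u\in L^1$. Since $0\le\bar F\le1$,
\eqref{eq:Dformula} shows that
$\int_1^R|\cD(\eta(\tau))|\le2R\int_{\e^\tau}^\infty|u|\to0$ for each
$R\ge1$. By \eqref{eq:local}, $\eta(\tau)\to\eta_1^*$ in $L^1_\loc$, and
hence in $L^1$ because all these functions are probability densities.
\end{remarks}

\appendix
\section{The Cauchy problem}\label{app:A}

For completeness, we prove the well-posedness statement of
Section~\ref{s:ren}, which was first obtained in
\cite[Theorem~3.3]{GM03} by a contraction argument. Let $\rho_1\in\bbP$.
If $G_t$ denotes the right-hand side of \eqref{eq:mild}, then
$G_t(x)=G_x(x)$ for $x<t$, so the problem can be written as
\[
  \rho_t=\one_{[t,\infty)}G_t,\qquad \alpha(x)=G_x(x).
\]
For $x<n+1$, the value $G_t(x)$ involves only the restrictions of $\alpha$
and of the $\rho_s$ to $[1,n)$, because all lengths are at least one.
Induction on $n$ therefore proves uniqueness. It also defines measurable
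functions $\rho,\alpha$ with values in $[0,\infty]$ which satisfy
\eqref{eq:mild}. It remains to estimate them.

Let $\rho_t^n=\one_{[1,n)}\rho_t$, which vanishes for $t\ge n$. Then
\begin{equation}\label{eq:trunc}
  \rho_t^{n+1}+\one_{[1,t)}\alpha\le
  \rho_1+\int_1^{\min\{t,n\}}\alpha(s)\,T_s\bbQ[\rho_s^n]\dd s
  \FOR 1\le t\le n+1.
\end{equation}
Suppose that $\alpha\in L^1((1,n))$ and $\|\rho_s^n\|_1\le1$ for all $s$,
which is trivial for $n=1$. Integrating \eqref{eq:trunc} over $x$, we find
\[
  \|\rho_t^{n+1}\|_1+\int_1^t\alpha(s)\dd s
  \le1+\int_1^{\min\{t,n\}}\alpha(s)\dd s,
\]
so the same properties hold for $n+1$. Thus $\alpha\in L^1_\loc$ and
$m(t)=\|\rho_t\|_1\le1$. Integrating \eqref{eq:mild} now gives
\[
  0\le1-m(t)=\int_1^t\alpha(s)\bigl(1-Q(m(s))\bigr)\dd s
  \le q\int_1^t\alpha(s)\bigl(1-m(s)\bigr)\dd s,
\]
and $m\equiv1$ by Gronwall's lemma. By \eqref{eq:mild},
$\rho\in C^0([1,\infty),\bbP)$.

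Assume in addition that $\rho_1\in P_\gamma$. Since $\bbQ[\rho_s^n]$ is
supported in $[s,\infty)$, \eqref{eq:young} implies
\[
  \|T_s\bbQ[\rho_s^n]\|_{2,\gamma}\le2^\gamma\|\bbQ[\rho_s^n]\|_{2,\gamma}
  \le C\|\rho_s^n\|_{2,\gamma}.
\]
By \eqref{eq:trunc} and induction on $n$, we get
$\|\rho_t^n\|_{2,\gamma}\le\|\rho_1\|_{2,\gamma}\exp(C\int_1^t\alpha)$, and
the same bound holds for $\rho_t$ by monotone convergence. Hence
$t\mapsto G_t$ is continuous in $L^2_\gamma$, and so is
$t\mapsto\rho_t=\one_{[t,\infty)}G_t$. As dilations are strongly continuous
on $L^2_\gamma$, we conclude that $\eta\in C^0([0,\infty),P_\gamma)$.

\end{document}
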